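\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sym}{\operatorname{Sym}}
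\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Orbifold Cusps and $\D$-Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Zvi and Nevins showed that a universal homeomorphism $X\to Y$ induces a Morita equivalence between $\D_X$ and $\D_Y$ under a cohomological hypothesis, goodness, which already fails for the two-dimensional quadric cone. We extend their theorem, in every characteristic, to varieties that are locally tame finite quotients of good ones, and we prove three converses. When $X$ has tame quotient singularities, our condition on $Y$ is necessary as well as sufficient. In characteristic zero, we determine all affine varieties whose ring of differential operators is abstractly Morita equivalent to that of an affine orbifold. Finally, for an arbitrary normal surface $X$ in characteristic zero, the equivalence holds exactly when $Y$ is Cohen-Macaulay and the cusps avoid the non-quotient singularities of $X$. In particular, goodness cannot simply be deleted from the original theorem.
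\end{abstract}

\maketitle

\section{Introduction}

\subsection{$\D$-Modules on Cusps}
Let $f:X\to Y$ be a universal homeomorphism of varieties over a field $k$. The sheaves $\D_X$ and $\D_Y$ of Grothendieck differential operators are linked by the bimodules
$$\D_{X\to Y}=\D_Y(\cO_Y,\cO_X)\quad\text{and}\quad \D_{Y\leftarrow X}=\D_Y(\cO_X,\cO_Y).$$
We call $f$ {\em Morita} if composition of operators makes these bimodules inverse to one another. They then identify the categories of left $\D$-modules on $X$ and $Y$, and likewise the categories of right $\D$-modules.

In characteristic zero and for $X$ smooth, Smith and Stafford \cite{SS} proved that $f$ is Morita when $Y$ is a curve, and Hart and Smith \cite{HS} when $Y$ is a Cohen-Macaulay (CM) surface. See \cite{CS,Jones} for refinements, \cite{BEG} for varieties of quasiinvariants, and \cite{ST} for semigroup algebras. The general result is due to Ben-Zvi and Nevins \cite{BN}. They call a CM variety $Y$ of dimension $d$ {\em good} if $\underline H^{d+1}_\Delta(Y\times Y,M\boxtimes\omega_Y)=0$ for all quasicoherent $M$, and {\em very good} if $\underline H^i_\Delta$ kills all quasicoherent sheaves on $Y\times Y$ for $i>d$. A similar condition along the graph defines good morphisms. Their main theorem \cite[Theorem 1.2]{BN} says that $f$ is Morita if $X$, $Y$ and $f$ are good, as happens when $X$ is smooth and $Y$ is CM.

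Goodness is restrictive: a Mayer-Vietoris sequence shows that $\bA^2/\{\pm1\}$ is not good. Later work \cite{Yang,Jiang,JMMPQ} treats general singularities by replacing $\D_Y$ with a dg algebra. For $\D_Y$ itself, this approach recovers the theorem of \cite{BN} under its original hypotheses \cite[Theorem 7.7]{Jiang}. Here we keep the ordinary ring of differential operators and ask how far the theorem extends.

\subsection{Orbifold Morita Equivalence}
Call a variety {\em orbi-good} if it has an \'etale cover by quotients $Y'/G$, where $Y'$ is an affine good CM variety and $G$ is a finite group of order invertible in $k$.

\begin{thm}\label{main}
Every universal homeomorphism between orbi-good varieties is Morita.
\end{thm}

Taking trivial groups gives the theorem of \cite{BN}, with no hypothesis on the morphism. The proof is short: we deduce from the Grothendieck-Sato formula of \cite{BN} that $\D_Y$ is simple when $Y$ is good, and then apply a classical argument about fixed rings. Most of the paper is devoted to showing that the result is sharp.

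\begin{thm}\label{criterion}
Let $k$ be algebraically closed. Suppose $X$ has an \'etale cover by quotients $V/G$, where $V$ is an affine very good CM variety (for instance a smooth one) and $G$ is a finite group of order invertible in $k$ acting freely in codimension one. For a universal homeomorphism $f:X\to Y$ onto any variety, the following are equivalent:
\begin{enumerate}
\item $f$ is Morita.
\item $\D(U)$ is a simple ring for every nonempty affine open $U\subset Y$.
\item \'Etale locally on $Y$, $f$ is the quotient $V/G\to Y'/G$ of an equivariant universal homeomorphism $V\to Y'$, with $(V,G)$ as above and $Y'$ a CM variety.
\end{enumerate}
If $\dim X=2$, these conditions hold if and only if $Y$ is CM.
\end{thm}

By the Chevalley-Shephard-Todd theorem, this applies to every $X$ with tame quotient singularities.

\subsection{Recognizing Orbifold Cusps}
For the rest of the introduction, $k$ is algebraically closed of characteristic zero. An {\em orbifold cusp} is a variety with an \'etale cover by finite quotients $Y'/G$ of affine CM varieties $Y'$ having smooth bijective normalization. The next theorem shows that the abstract Morita class of $\D(Y)$ detects this structure. It assumes nothing about the singularities of $Y$, and no map between $Y$ and $Z$ is given.

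\begin{thm}\label{recognition}
An affine variety $Y$ is an orbifold cusp if and only if $\D(Y)$ is $k$-linearly Morita equivalent to $\D(Z)$ for some affine variety $Z$ with quotient singularities. One may then take for $Z$ the normalization of $Y$, and $\D(Y)$ is simple, finitely generated and Noetherian.
\end{thm}

For curves this is contained in \cite{SS}. Our proof passes to large characteristic $p$, where the normalization of $Y$ turns out to be a retract of the cotangent orbifold of $Z$. The use of the center in characteristic $p$ to study isomorphisms of such algebras goes back to Tsuchimoto \cite{Ts} and Belov-Kanel and Kontsevich \cite{BK}.

Xu \cite[Theorem 1.2]{Xu} and Liu \cite{Liu} recently proved that a normal variety in characteristic zero which receives a finite surjection from a smooth variety has quotient singularities. Our theorems do not use this result. Combined with it, they settle the simplicity question of \cite[Corollary 1.3]{BN} for all finite surjections.

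\begin{corollary}\label{finite}
Suppose an affine variety $Y$ receives a finite surjection from a smooth variety. Then $\D(Y)$ is simple if and only if $Y$ is an orbifold cusp.
\end{corollary}

\subsection{Cusps on Arbitrary Singularities}
The strongest statement one could hope for is that every universal homeomorphism of CM varieties is Morita. This is false, and for normal surfaces we determine exactly when it fails.

\begin{thm}\label{surfaces}
Let $X$ be any normal surface. A universal homeomorphism $f:X\to Y$ onto a variety is Morita if and only if $Y$ is CM and $f$ is an isomorphism near every singular point of $X$ that is not a quotient singularity.
\end{thm}

\begin{corollary}\label{range}
A normal affine surface $X$ has quotient singularities if and only if every universal homeomorphism from $X$ onto a CM variety is Morita.
\end{corollary}

The sufficiency in Theorem \ref{surfaces} is in the spirit of \cite{HS,CS,Jones}; the main point is the necessity. In every dimension at least three, the CM condition is insufficient even for orbifolds (Example \ref{threefold}). We do not classify the Morita morphisms when $\dim X\geq3$ and $X$ lies outside the scope of Theorem \ref{criterion}. Nontrivial ones do exist, for example the product of the normalization of a cuspidal curve with an arbitrary variety.

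\subsection{Overview}
Section \ref{simplicity} relates the Morita property to simplicity. Theorems \ref{main} and \ref{criterion} and Corollary \ref{finite} are proved in Section \ref{orbifold section}. Section \ref{recognition section} proves Theorem \ref{recognition}, and Section \ref{surface section} treats surfaces.

\section{Differential Summands and Simplicity}\label{simplicity}

\begin{convention}
Varieties are integral, separated and of finite type over $k$. In this section $k$ is an arbitrary field unless otherwise stated.
\end{convention}

\subsection{Differential Summands}
For modules $M,N$ over a finitely generated commutative $k$-algebra $R$, let $\D_R(M,N)$ denote the bimodule of $k$-linear differential operators, and put $\D(R)=\D_R(R,R)$. We use three standard facts.
\begin{enumerate}
\item[(D1)] Operators extend uniquely along localizations and \'etale maps $R\to R'$. For finitely generated $M$, the operators between the extended modules form the bimodule $R'\ot_R\D_R(M,N)=\D_R(M,N)\ot_RR'$, and $R'J=JR'$ for every sub-bimodule $J\subset\D_R(M,N)$. In particular, two-sided ideals extend to two-sided ideals.
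\item[(D2)] If $R\subset S$ defines a universal homeomorphism of varieties, then $\D_R(M,N)=\D_S(M,N)$ for all $S$-modules $M,N$, since the kernel of $S\ot_RS\to S$ is nilpotent (compare \cite[Lemma 2.13]{BN}).
\item[(D3)] A nonzero two-sided ideal of $\D(R)$ contains a nonzero element of $R$, as one sees by taking commutators with functions.
\end{enumerate}

\begin{defn}
For finitely generated $R$-modules, write $M\prec N$ if $\operatorname{id}_M=\sum_{i=1}^n\psi_i\phi_i$ for some $\phi_i\in\D_R(M,N)$ and $\psi_i\in\D_R(N,M)$.
\end{defn}

A Morita context is an equivalence exactly when both of its pairings are surjective. Thus a universal homeomorphism $\spec S\to\spec R$ is Morita if and only if $R\prec S$ and $S\prec R$. By (D1), this condition is \'etale local on $\spec R$.

The next lemma is the argument by which Van den Bergh \cite{VdB} showed that simplicity of $\D(R)$ forces $R$ to be CM.

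\begin{lemma}\label{depth}
Let $R\subset S$ be a finite extension of affine domains. If $S$ is CM and $R\prec S$, then $R$ is CM.
\end{lemma}
\begin{proof}
Operators localize, so they act on \v Cech complexes. For each maximal ideal $\fm\subset R$, the vector space $H^i_\fm(R)$ is therefore a summand of $H^i_\fm(S)^{\oplus n}$. The latter vanishes for $i<\dim R$.
\end{proof}

We also record a way to recognize universal homeomorphisms.

\begin{lemma}\label{idempotents}
Let $P\subset R\subset S$ be finite extensions of affine domains over an algebraically closed field. Suppose that for each completion $\wh P$ at a maximal ideal, every idempotent of $S\ot_P\wh P$ lies in $R\ot_P\wh P$. Then $\spec S\to\spec R$ is a universal homeomorphism.
\end{lemma}
\begin{proof}
The primitive idempotents correspond to the points above the given maximal ideal, so the map is bijective on closed points. Every closed point of $\spec(S\ot_RS)$ then lies on the diagonal. Hence the map is radicial, as well as finite and surjective.
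\end{proof}

\subsection{Simplicity}
We say that $\D_Y$ is {\em simple} if $\D(U)$ is simple for every nonempty affine open $U\subset Y$.

\begin{lemma}\label{simple}
Let $Y$ be a variety.
\begin{enumerate}
\item If $Y$ has an \'etale cover by affine varieties $Y_i$ with $\D(Y_i)$ simple, then $\D_Y$ is simple.
\item Let $f:X\to Y$ be a universal homeomorphism of varieties with $\D_X$ simple. Then $f$ is Morita if and only if $\D_Y$ is simple.
\item If $k$ is algebraically closed and $\D_Y$ is simple, then the normalization map of $Y$ is a universal homeomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), first let $U_i\subset Y_i$ be a nonempty affine open. By (D3) and clearing denominators, a nonzero ideal of $\D(U_i)$ meets $\D(Y_i)$ nontrivially, so it contains $1$. Now let $U\subset Y$ be an affine open and $J\subset\D(U)$ a nonzero ideal. By (D1) and the preceding sentence, $J$ extends to the unit ideal on the preimage of $U$ in each $Y_i$. Faithful flatness gives $J=\D(U)$.

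For (2), simplicity is a Morita invariant. Conversely, on an affine open the images of the two pairings are ideals of $\D(R)$ and $\D(S)$. They are nonzero, because there is an $R$-linear map $S\to R$ that does not kill $1$. If both rings are simple, the pairings are therefore surjective.

For (3), we may take $Y=\spec R$. Suppose a closed point has two preimages in the normalization. It then has an \'etale neighborhood $\spec R'$ with distinct minimal primes $\fp_1,\fp_2$ such that $\fp_1+\fp_2\neq R'$. Operators preserve $\fp_i=\ker(R'\to R'_{\fp_i})$, so the preimage $I\subsetneq R$ of $\fp_1+\fp_2$ is stable under $\D(R)$. It is nonzero, since it contains a power of any function vanishing on the singular locus. The annihilator of $R/I$ is then a proper nonzero ideal of $\D(R)$, a contradiction.
\end{proof}

\section{Orbifold Morita Equivalence}\label{orbifold section}

In this section we show that differential operators on an orbi-good variety are simple. We then descend orbifold charts along universal homeomorphisms to obtain the converse.

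\subsection{Good Varieties and Their Quotients}

\begin{prop}\label{good simple}
If $\spec R$ is a good CM variety, then $\D(R)$ is simple.
\end{prop}
\begin{proof}
The Grothendieck-Sato formula \cite[Theorem 2.15]{BN} says that the natural map $M\ot_R\D(R)\to\D_R(R,M)$ is an isomorphism for every $R$-module $M$.

Suppose $J\subset\D(R)$ is a proper nonzero ideal. Put $I=J\cap R$, choose $0\neq g\in I$, and let $\fp$ be a minimal prime over $I$, with residue field $K$. The left module $R_\fp\ot_R\D(R)/J$ contains $(R/I)_\fp\neq0$ and is killed by a power of $\fp$. Hence $N=K\ot_R\D(R)/J$ is nonzero. As a right $R$-module, $N$ is a quotient of
$$K\ot_R\D(R)=\D_R(R,K)=\varinjlim_n\Hom_K\bigl((K\ot_kR)/\mathfrak n^n,K\bigr),$$
where $\mathfrak n=\ker(K\ot_kR\to K)$. The last module is the injective hull of the residue field of $K\ot_kR$ at $\mathfrak n$, so the nonzerodivisor $1\ot g$ acts surjectively on it. Thus $N=Ng$. But $Ng=0$ because $g\in J$, a contradiction.
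\end{proof}

The following is a version of the simplicity theorem for fixed rings of outer actions \cite{Mo}.

\begin{lemma}\label{fixed}
Let a finite group $G$ of order invertible in $k$ act on an affine domain $T$. If $\D(T)$ is simple, so is $\D(T^G)$.
\end{lemma}
\begin{proof}
We may assume the action is faithful. We claim that $\D(T)\rtimes G$ is simple. A nonzero ideal contains an element $u=\sum u_\gamma\gamma$ with $u_1\neq0$. Given $\gamma\neq1$, choose $r\in T$ with $\gamma(r)\neq r$, and consider the operation $u\mapsto ur-\gamma(r)u$. It acts on each coefficient separately. On $u_\gamma$ it is the commutator with $\gamma(r)$, which is locally nilpotent. On $u_1$ it is injective: an element $v$ of the kernel satisfies $[v,r]=(\gamma(r)-r)v$, so $(\gamma(r)-r)^nv=0$ for large $n$, and $v=0$. By iterating these operations we remove every coefficient but $u_1$. The ideal thus meets $\D(T)$, which proves the claim.

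The corner of $\D(T)\rtimes G$ cut out by $|G|^{-1}\sum\gamma$ is $\D(T)^G$, so this ring is simple too. By (D3), a nonzero ideal of $\D(T^G)$ has nonzero preimage under the restriction map $\D(T)^G\to\D(T^G)$. It therefore contains $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{good simple}, Lemma \ref{fixed} and Lemma \ref{simple}(1), both $\D_X$ and $\D_Y$ are simple. Now apply Lemma \ref{simple}(2).
\end{proof}

\subsection{Descent of Charts}
Let $k$ be algebraically closed, and let $f:X\to Y$ be as in Theorem \ref{criterion}. A universal homeomorphism identifies \'etale sites \cite[IX.4.10]{SGA1}. Working \'etale locally on $Y$, we may therefore assume
$$V=\spec T,\qquad X=V/G=\spec S,\qquad Y=\spec R.$$
The ring $S$ is CM, being a direct summand of $T$.

Let $V^\circ\subset V$ be the free locus and $U\subset Y$ its image. The complement of $U$ has codimension at least two. The $G$-torsor $V^\circ\to f^{-1}(U)$ is the pullback of a unique $G$-torsor $U'\to U$, and $V^\circ\to U'$ is a universal homeomorphism of varieties. Define
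$$R'=\cO(U')\subset\cO(V^\circ)=T,\qquad Y'=\spec R'.$$
Then $Y'$ is a variety with a $G$-action, it is finite over $Y$, and its restriction to $U$ is $U'$. We call it the {\em chart} of $Y$.

\begin{prop}\label{chart}
The map $V\to Y'$ is a universal homeomorphism. Moreover, $f$ is Morita if and only if both $Y$ and $Y'$ are CM, and in that case $Y=Y'/G$.
\end{prop}
\begin{proof}
Let $\wh R$ be the completion of $R$ at a maximal ideal. By flat base change, $R'\ot_R\wh R$ and $T\ot_R\wh R$ are the rings of functions on the base changes of $U'$ and $V^\circ$ to $\wh R$. The map between these two schemes is a homeomorphism, so the rings have the same idempotents. Lemma \ref{idempotents} gives the first assertion.

Suppose $f$ is Morita, and write $\operatorname{id}_R=\sum\psi_i\phi_i$ with $\phi_i\in\D_R(R,S)$ and $\psi_i\in\D_R(S,R)$. Then $R$ is CM by Lemma \ref{depth}. Pull the operators back along the \'etale map $U'\to Y$ and take global sections. This gives $R'$-differential operators $R'\to T$ and $T\to R'$ satisfying the same identity. So $R'\prec T$, and $R'$ is CM as well.

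Conversely, suppose $Y$ and $Y'$ are CM. Then $(R')^G=\cO(U)=R$. Being very good is invariant under universal homeomorphisms of CM varieties \cite[Proposition 2.11]{BN}, so $Y'$ is very good. Thus $X$ and $Y$ are orbi-good, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Since $X$ is orbi-good, $\D_X$ is simple, so (1) and (2) are equivalent by Lemma \ref{simple}(2). Proposition \ref{chart} shows that (1) implies (3). Under (3), $Y$ is orbi-good by \cite[Proposition 2.11]{BN}, and (1) follows from Theorem \ref{main}.

These conditions imply that $Y$ is CM. Conversely, let $Y$ be a CM surface. Then $U'$ is CM, and $Y'\smallsetminus U'$ is finite. The equality $\cO(Y')=\cO(U')$ says that $Y'$ has depth two at the remaining points. So $Y'$ is CM and $f$ is Morita.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
An orbifold cusp is orbi-good by \cite[Proposition 2.11]{BN}, so its differential operators are simple. Conversely, suppose $\D(Y)$ is simple. The normalization map is a universal homeomorphism by Lemma \ref{simple}, and its source has quotient singularities by the theorem of Xu and Liu. Now apply Theorem \ref{criterion}, using smooth charts $V$.
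\end{proof}

In higher dimension, the chart of a CM variety need not be CM.

\begin{example}\label{threefold}
Assume $\operatorname{char}k\neq3$. Put $P=k[x,y]$ and $T=P[z]$, and let $G=\mu_3$ act on $x,y,z$ with weights $1,2,1$. The subring
$$R'=P\oplus P\cdot(yz^2-xz^3)\oplus z^4T$$
is $G$-stable. It contains $k[x,y,z^4,z^5]$, so its normalization $T$ is bijective over it. Let $X=\spec T^G$ and $Y=\spec(R')^G$.

As modules over $k[x,y,z^4]$, we have
$$T/R'\cong Pz\oplus(x,y)P,\qquad z^2\mapsto x,\quad z^3\mapsto y.$$
So $R'$ is CM away from the origin. At the origin, its only local cohomology below degree three is
$$H^2_\fm(R')\cong H^1_\fm\bigl((x,y)P\bigr)\cong P/(x,y).$$
This line has the weight of $z^2/x$, which is $1$. It has no invariants, so $Y$ is CM.

On the other hand, $G$ acts freely away from the origin, where $R'$ has depth two. Hence $\spec R'$ is the chart of $Y$, and it is not CM. Thus $X\to Y$ is a universal homeomorphism of CM threefolds for which $\D(X)$ is simple and $\D(Y)$ is not. The two rings are not even abstractly Morita equivalent. Multiplying by $\bA^n$ gives examples in all higher dimensions.
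\end{example}

\section{Recognizing Orbifold Cusps}\label{recognition section}

In this section $k$ is algebraically closed of characteristic zero. We prove Theorem \ref{recognition} after two lemmas on quotient singularities and a discussion of integral forms.

\subsection{Retracts and Reductions of Orbifolds}

\begin{lemma}\label{retract}
Let $\sigma:X\to W$ and $\pi:W\to X$ be morphisms of normal varieties over an algebraically closed field $\kappa$, with $\pi\sigma=\operatorname{id}$. Suppose $\sigma(U)$ lies in the smooth locus of $W$ for an open $U\subset X$ whose complement has codimension at least two. Let $x\in X$ be a closed point, and suppose $\wh\cO_{W,\sigma(x)}=\kappa[[t_1,\dots,t_n]]^G$, with $G$ finite of order invertible in $\kappa$ and acting freely in codimension one. Then $\wh\cO_{X,x}\cong\kappa[[s_1,\dots,s_d]]^H$ for a linear action of a subgroup $H\subset G$.
\end{lemma}
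\begin{proof}
Replace $X$ and $W$ by the spectra of their complete local rings, and $U$ by its preimage. Put $V=\spec\kappa[[t_1,\dots,t_n]]$. By purity of the branch locus \cite[X.3]{SGA1}, $V\to W$ is a $G$-torsor over the regular locus. Let $X'$ be the normalization of a component of $X\times_WV$ that dominates $X$. It is a local scheme, and $\nu:X'\to X$ is a finite Galois cover, \'etale over $U$, with group $H\subset G$. Let $\tau:X'\to V$ be the projection and $g:V\to W\to X$ the composite. Then $g\tau=\nu$.

We claim that $V\smallsetminus g^{-1}(U)$ has codimension at least two. Otherwise it contains the zero locus of a nonunit $u$, since $V$ is factorial. The zero locus of $\tau^*u$ is then nonempty, of codimension at most one in $X'$, and contained in $\nu^{-1}(X\smallsetminus U)$. This is impossible because $\nu$ is finite.

By purity again, $g^{-1}(U)$ is simply connected. So $g$ lifts to $X'$ over this open set, and the lift extends to $\wt g:V\to X'$ because $X'$ is affine. The composite $\wt g\tau$ is an endomorphism of $X'$ over $X$, hence an element of $H$. Thus the complete local ring $\cO(X')$ is a retract of a power series ring. It is therefore formally smooth, so it is itself a power series ring. Averaging linearizes the action of $H$.
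\end{proof}

Below, $A$ denotes a finitely generated subring of $k$, which we enlarge finitely many times. A {\em reduction} means base change along a homomorphism $A\to\kappa=\overline{\mathbf F}_p$.

\begin{lemma}\label{lift}
Let $X_A$ be a model of a $k$-variety $X$ of dimension $d$. Suppose there is an $N$ such that, for every reduction, the complete local ring at each closed point of $X_\kappa$ has the form $\kappa[[s_1,\dots,s_d]]^H$ with $H\subset\GL_d(\kappa)$ of order at most $N$. Then $X$ has quotient singularities.
\end{lemma}
\begin{proof}
Fix a closed point $x\in X$. Enlarge $A$ so that $x$ extends to a section and $N!$ is invertible. Up to isomorphism there are finitely many $d$-dimensional representations over $k$ of groups of order at most $N$, and we may assume they are defined over $A$. Since $p>N$, their reductions give all such representations over $\kappa$. So one of them, with group $H$, describes $(X_\kappa,x)$ for reductions lying over a dense subset of $\spec A$.

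Let $O_n$ and $O'_n$ be the quotients of the local rings of $(X,x)$ and $(\bA^d/H,0)$ by the $n$th powers of their maximal ideals. Their models are finite locally free over a dense open subset of $\spec A$. There, the scheme of isomorphisms between them is of finite type and has dense image, so its generic fiber is nonempty. Hence $I_n=\operatorname{Isom}_k(O_n,O'_n)$ is nonempty.

Each $I_n$ is a torsor under the algebraic group $\operatorname{Aut}(O_n)$. For $m\geq n$, the image of $I_m$ in $I_n$ is an orbit of a closed subgroup, so it is closed. These images stabilize as $m$ grows, and therefore $\varprojlim I_n\neq\emptyset$. Thus $\wh\cO_{X,x}\cong k[[s_1,\dots,s_d]]^H$. By Artin approximation \cite[Corollary 2.6]{Artin}, the two germs have a common \'etale neighborhood.
\end{proof}

\subsection{Integral Forms}
A {\em form} of a $k$-algebra $B$ is a finitely generated, $A$-flat subalgebra $B_A\subset B$ with $B_A\ot_Ak=B$. When $A$ is enlarged, forms are extended by base change. After such an enlargement, a form contains any given finite subset of $B$. Consequently any two forms eventually coincide.

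\begin{lemma}\label{forms}
Let $Z$ be an affine variety with a finite \'etale cover by quotients $V_i/G_i$, where $V_i$ is smooth and affine, and $G_i$ has order at most $N$ and acts freely in codimension one. Let $B$ be $k$-linearly Morita equivalent to $\D(Z)$. Then $B$ is Noetherian, and for large $A$ it has a form with the following property. For every reduction, the center of $B_\kappa$ is the coordinate ring of a normal variety $W$ that is \'etale locally the quotient of a smooth variety by a group of order at most $N$ acting freely in codimension one.
\end{lemma}

Here a finite \'etale cover means a finite, jointly surjective family of \'etale maps.

\begin{proof}
Spread out $Z$, its smooth locus $Z^\circ$, and the cover. We arrange that $N!$ is invertible, that the geometric fibers of $Z_A$ are normal varieties, and that $Z_A^\circ$ and the $V_{i,A}$ are smooth over $A$. We also arrange that the free locus of $V_{i,A}$ is the preimage of $Z_A^\circ$, with complement of codimension at least two in every fiber.

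Let $\D^c$ denote crystalline differential operators, that is, the enveloping algebra of the relative tangent sheaf. Put $L_A=\Gamma(Z^\circ_A,\D^c)$. By flat base change and Hartogs extension, the pullback of $L_A$ to $V_{i,A}/G_i$ is $\D^c(V_{i,A})^{G_i}$. Taking $G_i$-invariants is exact and commutes with base change. The following assertions can thus be checked on the cover:
\begin{enumerate}
\item $L_A$ is flat over $A$.
\item $\gr L_A=\cO(T^*Z^\circ_A)$, and this algebra is finitely generated over $A$.
\item $L_A\ot_A\kappa=\Gamma(Z^\circ_\kappa,\D^c)$ for every field $\kappa$ over $A$.
\end{enumerate}
Since $Z$ is normal, $L_A$ is a form of $\D(Z)=\Gamma(Z^\circ,\D)$. By (2), $\D(Z)$ is Noetherian, and hence so is $B$.

On a smooth variety in characteristic $p$, the center of $\D^c$ is the sheaf of functions on the Frobenius twist of the cotangent bundle \cite[Lemma 1.3.2]{BMR}. As $Z^\circ_\kappa$ is quasi-affine, the center of $L_\kappa$ is $\cO(T^*Z^\circ_\kappa)^{(1)}$. Its spectrum is \'etale locally $(T^*V_{i,\kappa}/G_i)^{(1)}$, which is of the required kind.

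Finally, write $B=e\Mat_n(\D(Z))e$, where $e$ is an idempotent satisfying a relation $1=\sum a_jeb_j$. We may assume that $e,a_j,b_j\in\Mat_n(L_A)$. Put $B_A=e\Mat_n(L_A)e$. This is flat over $A$. It is finitely generated, as one sees by inserting $\sum a_jeb_j$ between the letters of a word in generators of $\Mat_n(L_A)$. Each $B_\kappa$ is Morita equivalent to $L_\kappa$, so it has the same center.
\end{proof}

\subsection{The Zero Section}

\begin{proof}[Proof of Theorem \ref{recognition}]
Let $Y=\spec R$, with normalization $X=\spec S$. If $Y$ is an orbifold cusp, then $X$ has quotient singularities and $X\to Y$ is a universal homeomorphism of orbi-good varieties. It is Morita by Theorem \ref{main}.

Conversely, suppose $B=\D(Y)$ is Morita equivalent to $\D(Z)$. Then $B$ is simple, and by Lemma \ref{forms} it is finitely generated and Noetherian. By Lemma \ref{simple}, $X\to Y$ is a universal homeomorphism. In view of Theorem \ref{criterion}, it remains to prove that $X$ has quotient singularities.

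{\em Step 1: choice of models.} Choose $h_1,\dots,h_r\in R$ so that the open sets $X_{h_j}$ cover exactly the smooth locus $U\subset X$. By Lemma \ref{simple}, $\D(Y_{h_j})$ is Morita equivalent to $\D(X_{h_j})$. Lemma \ref{forms}, applied with trivial groups, gives a form of $\D(Y_{h_j})$ whose reductions have regular center.

Let $B_A$ and $N$ be given by Lemma \ref{forms} for $Z$. Choose models $R_A\subset S_A$, and enlarge $A$ so that the following hold.
\begin{enumerate}
\item[(a)] Each $R_\kappa$ is a domain with normalization $S_\kappa$, and the complement of $U_\kappa=\bigcup_j(X_\kappa)_{h_j}$ has codimension at least two.
\item[(b)] $R_A\subset B_A$, and $B_A$ preserves $R_A\subset R$.
\item[(c)] $B_A$ contains derivations of $R_A$ that span the tangent space at the generic point of each $Y_\kappa$.
\item[(d)] The characteristic of every reduction exceeds $N$ and the orders of a fixed finite set of generators of $B_A$.
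\item[(e)] The reductions of $B_A[h_j^{-1}]$ have regular center.
\end{enumerate}
For (b), note that an operator of order $m$ preserves $R_A$ as soon as it sends the monomials of degree at most $m$ in a set of generators into $R_A$. For (e), the powers of $h_j$ form an Ore set because $\operatorname{ad}h_j$ is locally nilpotent. So $B_A[h_j^{-1}]$ is a form of $\D(Y_{h_j})$, and it eventually coincides with the form found above.

{\em Step 2: the retraction.} Fix a reduction, let $C$ be the center of $B_\kappa$, and put $W=\spec C$. By (b), $B_\kappa$ acts on $R_\kappa$, extending the multiplication action. In particular $R_\kappa\subset B_\kappa$. For $a\in R_\kappa$, the derivation $\operatorname{ad}(a^p)=(\operatorname{ad}a)^p$ kills the generators of $B_\kappa$ by (d). Hence $R_\kappa^p\subset C$. Since $C$ is a normal domain, this inclusion extends to $S_\kappa^p\subset C$. We obtain a morphism
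$$\pi:W\longrightarrow\spec S_\kappa^p=X_\kappa^{(1)}.$$

An element $c\in C$ acts on $R_\kappa$ as multiplication by $\epsilon(c)=c\cdot1$. It commutes with the derivations in (c), so $\epsilon(c)$ is a $p$th power in the function field. By normality, $\epsilon(c)\in S_\kappa^p$. The homomorphism $\epsilon:C\to S_\kappa^p$ is the identity on $R_\kappa^p$, hence also on $S_\kappa^p$. It therefore defines a section $\sigma$ of $\pi$.

{\em Step 3: conclusion.} Since $B_\kappa$ is finitely generated, $C[h_j^{-p}]$ is the center of $B_\kappa[h_j^{-p}]=B_A[h_j^{-1}]\ot_A\kappa$. By (e), $W$ is smooth over $U_\kappa^{(1)}$ in the sense that $\pi^{-1}(U_\kappa^{(1)})$ lies in the smooth locus of $W$. So Lemma \ref{retract} applies at every closed point of $X_\kappa^{(1)}$. Undoing the Frobenius twist, we find that $X_A$ satisfies the hypothesis of Lemma \ref{lift}. Thus $X$ has quotient singularities.
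\end{proof}

\section{Cusps on Surfaces}\label{surface section}

We continue to work over an algebraically closed field of characteristic zero. The obstruction at a non-quotient singularity comes from the leading term of an operator along an exceptional curve. This idea goes back to the study of the cubic cone in \cite{BGG}; leading symbols on an exceptional orbifold divisor are also used by Kim \cite{Kim} for klt singularities.

\subsection{Logarithmic Symbols}
Let $X=\spec S$ be a normal affine surface whose only singular point $x$ is not a quotient singularity. We recall some standard surface theory \cite[Sections 3.7 and 4.1]{KM}. Run the log minimal model program over $X$, starting from a log resolution with its reduced exceptional divisor. The result is a projective morphism $\wt X\to X$, an isomorphism away from $x$, whose reduced exceptional divisor $E=\sum E_i$ satisfies
$$(\wt X,E)\text{ is dlt},\qquad(K_{\wt X}+E)\cdot E_i\geq0\ \text{ for all }i.$$
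Here $E\neq0$, because klt surface singularities are quotient singularities. The matrix $(E_i\cdot E_j)$ is negative definite. At each point of $E$, the pair either has simple normal crossings or is \'etale locally $(\bA^2,\{t=0\})/\mu_n$, with $\mu_n$ acting freely away from the origin.

Let $\fX\to\wt X$ be the smooth Deligne-Mumford stack defined by these charts, and $\cE=\sum\cE_i$ the resulting normal crossing divisor. Put $\cT=T_\fX(-\log\cE)$. Let $\D^{\log}\subset\D_\fX$ be the subalgebra generated by $\cO_\fX$ and $\cT$, so that $\gr\D^{\log}=\Sym\cT$. If $t$ is a local equation of $\cE_i$, then $t\D^{\log}=\D^{\log}t$. The restriction $\D^{\log}|_{\cE_i}$ is thus a filtered algebra with associated graded $\Sym\cT|_{\cE_i}$.

\begin{prop}\label{symbol}
Let $\phi\in\D(S)$ satisfy $\phi(1)=1$. Then $\phi$ extends to a section of $\D^{\log}$. For each $i$, its restriction to $\cE_i$ is nonzero, and the principal symbol of this restriction vanishes nowhere.
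\end{prop}
\begin{proof}
The vector field $t\partial_t$ gives an exact sequence of bundles
$$0\to\cO_{\cE_i}\to\cT|_{\cE_i}\to\cL_i\to0,\qquad\deg\cL_i=-(K_{\wt X}+E)\cdot E_i\leq0.$$
View $\phi$ as a rational section of the locally free left $\cO_\fX$-module $\D^{\log}$. It is regular away from $\cE$. Let $m_i$ be its pole order along $\cE_i$. Since $\phi(1)=1$, we have $m_i\geq0$. Put $M=\sum m_i\cE_i$.

Then $\phi$ restricts to a nonzero section of $(\cO(M)\ot\D^{\log})|_{\cE_i}$. Its principal symbol is a nonzero section $s_i$ of $(\cO(M)\ot\Sym^{n_i}\cT)|_{\cE_i}$ for some $n_i$. This bundle is filtered by subbundles with quotients $\cO(M)|_{\cE_i}\ot\cL_i^{j}$, $0\leq j\leq n_i$. Taking the smallest step that contains $s_i$, we obtain a nonzero section $\bar s_i$ of one of these line bundles on the proper orbifold curve $\cE_i$.

It follows that $M\cdot\cE_i\geq0$ for every $i$. Hence $M^2\geq0$, and negative definiteness gives $M=0$. Now $\bar s_i$ is a nonzero section of a line bundle of degree at most zero. So it vanishes nowhere, and the same is true of $s_i$.
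\end{proof}

\subsection{The Obstruction}

\begin{prop}\label{obstruction}
Let $X$ be as above, and let $f:X\to\spec R$ be a universal homeomorphism of varieties. Suppose $f$ is not an isomorphism at the generic point of some irreducible curve $C$ through $x$. Then $R\not\prec S$.
\end{prop}
\begin{proof}
Suppose $\operatorname{id}_R=\sum\psi_j\phi_j$ with $\phi_j\in\D_R(R,S)$ and $\psi_j\in\D_R(S,R)$. Define $\phi(s)=\sum\psi_j(\phi_j(1)s)$. By (D2), $\phi\in\D(S)$. Moreover $\phi(1)=1$ and $\phi(S)\subset R$.

Let $\fq\subset R$ be the prime of $f(C)$. The finite $R_\fq$-module $S_\fq/R_\fq$ is nonzero, so it surjects onto the residue field, which is $k(C)$. This gives a nonzero $R$-linear map $\lambda:S\to k(C)$ that kills $R$. By (D2), $\lambda$ is a differential operator over $S$. As $X$ is smooth at the generic point of $C$, we have
$$0\neq\lambda\in k(C)\ot_S\D(S),\qquad\lambda\cdot\phi=0.$$

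The strict transform of $C$ meets some $\cE_i$. In an \'etale chart of $\fX$, choose a parametrized branch $\gamma$ of it, with source $\spec k[[\tau]]$ and center $z\in\cE_i$. The pullback $\gamma^*\D^{\log}$ is a free $k[[\tau]]$-module with a commuting right action of $\D^{\log}$, and $\lambda$ gives a nonzero element of $(\gamma^*\D^{\log})[\tau^{-1}]$. Multiply $\lambda$ by a power of $\tau$ so that it lies in $\gamma^*\D^{\log}$ and is not divisible by $\tau$. By Proposition \ref{symbol}, $\phi$ is a section of $\D^{\log}$. We may therefore reduce modulo $\tau$ to get
$$0\neq\bar\lambda\in k(z)\ot\D^{\log},\qquad\bar\lambda\cdot\phi=0.$$

The two-sided ideal $t\D^{\log}$ kills this right module, so $\phi$ acts through its restriction to $\cE_i$. The associated graded module is the polynomial ring $\Sym(\cT\ot k(z))$. Taking leading terms, we find that the symbol of $\bar\lambda$ times $s_i(z)$ is zero. Both factors are nonzero by Proposition \ref{symbol}, a contradiction.
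\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
The Morita property is local on $Y$, so sufficiency follows from the last assertion of Theorem \ref{criterion}.

Conversely, suppose $f$ is Morita. Normal surfaces are CM, so $Y$ is CM by Lemma \ref{depth}. Let $x$ be a non-quotient singular point. Apply Proposition \ref{obstruction} over a small affine neighborhood of $f(x)$. It shows that the support of $f_*\cO_X/\cO_Y$ contains no curve through $f(x)$. Since $Y$ has depth two at $f(x)$, this sheaf vanishes near $f(x)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
Let $X=\spec S$, and let $C\subset X$ be an irreducible curve. By Theorem \ref{surfaces}, it suffices to construct a universal homeomorphism from $X$ onto a CM surface that is not an isomorphism at the generic point of $C$.

Choose a Noether normalization $k[u,v]\subset S$ such that the ideal of $C$ meets $k[u,v]$ in $(v)$. The derivations $S\to k(C)$ form a two-dimensional $k(C)$-vector space, so there is a nonzero one, $\xi$, with $\xi(u)=0$. Its kernel $R$ is a subring containing $P=k[u,v^2]$. Thus $R$ is finitely generated and $S$ is finite over it.

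After base change to a completion $\wh P$, the map $\xi$ is still a derivation, so it kills all idempotents. By flatness these lie in $R\ot_P\wh P$. Lemma \ref{idempotents} shows that $X\to\spec R$ is a universal homeomorphism.

Finally, $S/R$ is a nonzero $R$-submodule of $k(C)$. It is therefore nonzero at the generic point of $C$, and it has no nonzero submodule of finite length. The latter gives $H^1_\fm(R)=0$ for every maximal ideal $\fm$, so $R$ is CM.
\end{proof}

\begin{thebibliography}{JMMPQ}

\bibitem[Ar]{Artin} M. Artin, Algebraic approximation of structures over complete local rings, Publ. Math. IH\'ES 36 (1969).

\bibitem[BK]{BK} A. Belov-Kanel and M. Kontsevich, Automorphisms of the Weyl algebra, Lett. Math. Phys. 74 (2005).

\bibitem[BN]{BN} D. Ben-Zvi and T. Nevins, Cusps and $\D$-modules, J. Amer. Math. Soc. 17 (2004); arXiv:math/0212094.

\bibitem[BEG]{BEG} Yu. Berest, P. Etingof and V. Ginzburg, Cherednik algebras and differential operators on quasi-invariants, Duke Math. J. 118 (2003).

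\bibitem[BGG]{BGG} J. Bernstein, I. Gelfand and S. Gelfand, Differential operators on a cubic cone, Russian Math. Surveys 27 (1972).

\bibitem[BMR]{BMR} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin, Localization of modules for a semisimple Lie algebra in prime characteristic, Ann. of Math. 167 (2008).

\bibitem[CS]{CS} M. Chamarie and J. T. Stafford, When rings of differential operators are maximal orders, Math. Proc. Cambridge Philos. Soc. 102 (1987).

\bibitem[HS]{HS} R. Hart and S. P. Smith, Differential operators on some singular surfaces, Bull. London Math. Soc. 19 (1987).

\bibitem[JMMPQ]{JMMPQ} J. Jeffries, D. Mallory, C. Miller, J. Pollitz and E. Quinlan-Gallego, Dg models for derived differential operators, arXiv:2610.23778.

\bibitem[Ji]{Jiang} A. Jiang, The derived ring of differential operators, arXiv:2303.16083.

\bibitem[Jo]{Jones} A. G. Jones, Some Morita equivalences of rings of differential operators, J. Algebra 173 (1995).

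\bibitem[Ki]{Kim} D. Kim, On constructibility of klt type varieties and simple $D$-module, arXiv:2610.08334.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, Birational Geometry of Algebraic Varieties, Cambridge University Press, 1998.

\bibitem[Li]{Liu} Z. Liu, Local structure of finite morphisms from smooth varieties, arXiv:2612.27890.

\bibitem[Mo]{Mo} S. Montgomery, Fixed Rings of Finite Automorphism Groups of Associative Rings, Lecture Notes in Math. 818, Springer, 1980.

\bibitem[SGA1]{SGA1} A. Grothendieck, Rev\^etements \'etales et groupe fondamental, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[ST]{ST} M. Saito and W. Traves, Finite generation of rings of differential operators of semigroup algebras, J. Algebra 278 (2004).

\bibitem[SS]{SS} S. P. Smith and J. T. Stafford, Differential operators on an affine curve, Proc. London Math. Soc. 56 (1988).

\bibitem[Ts]{Ts} Y. Tsuchimoto, Endomorphisms of Weyl algebra and $p$-curvatures, Osaka J. Math. 42 (2005).

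\bibitem[VdB]{VdB} M. Van den Bergh, Differential operators on semi-invariants for tori and weighted projective spaces, in Topics in Invariant Theory, Lecture Notes in Math. 1478, Springer, 1991.

\bibitem[Xu]{Xu} Z. Xu, Finite covers and quotient singularities, arXiv:2612.24504.

\bibitem[Ya]{Yang} H. Yang, On the derived ring of differential operators on a singularity, arXiv:2110.03100.

\end{thebibliography}

\end{document}
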